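\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{array}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\Erdos{Erd\H{o}s}
\def\Rosu{Ro\c{s}u}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Tiling a triangle into $N$ congruent triangles]
{Tiling a triangle into $N$ congruent triangles: how many $N$ occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of $N\le x$ for which some triangle can be cut into $N$
congruent triangles has order of magnitude
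$x/\bigl((\log x)^{\delta}(\log\log x)^{3/2}\bigr)$, where $\delta=0.08607\ldots$ is the
exponent in the multiplication table problem. So these $N$ have density zero, but they
far outnumber the sums of two squares. The lower bound comes from new tilings of
isosceles triangles.

We also extend the theorem of Beeson and \Rosu\ on prime $N$. If $N=dp$ is squarefree,
with $p$ prime and $p>d^2+2$, then $N$ occurs if and only if it is a sum of two squares.
The same criterion is correct for all but $O(\sqrt x)$ of the squarefree $N\le x$.
\end{abstract}

\maketitle

\section{Introduction}

A polygon is {\em $N$-tiled} by a triangle, called the {\em tile}, if it is the union of
$N$ non-overlapping copies of that triangle. The copies may be reflected, and a vertex of
one may lie inside an edge of another. We say that $N$ {\em occurs} if some triangle $T$
can be $N$-tiled.

\Erdos\ problem~634 \cite{erdos634} asks which $N$ occur. Beeson and \Rosu\ \cite{BR}
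answered the question for primes: a prime $N>3$ occurs if and only if
$N\equiv1\pmod 4$. Here we consider all $N$. Let $S(x)$ be the number of $N\le x$ that
occur. Our main result, Theorem~\ref{theorem:main}, is
$$ S(x)\ \asymp\ \frac{x}{(\log x)^{\delta}(\log\log x)^{3/2}},\qquad
   \delta=1-\frac{1+\log\log2}{\log 2}=0.08607\ldots, $$
where $\asymp$ means that the ratio of the two sides stays between positive constants.
As far as we know, it had not been decided whether $S(x)=o(x)$, and no lower bound of
higher order than $x/\sqrt{\log x}$, the order of the sums of two squares, was known.
Our second result, Theorem~\ref{theorem:squarefree}, concerns squarefree $N$, and contains
the characterization of the primes as a special case. These results do not amount to a
full solution of problem~634; Section~\ref{section:summary} says what is left.

Throughout, the tile has angles $(\alpha,\beta,\gamma)$ and opposite sides $(a,b,c)$.
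Apart from some well-understood cases there are thirteen possible shapes. The proof of the
main result has four steps.
\begin{itemize}
\item For each shape, $N=j^2N_0$, where $N_0$ depends only on the tile and $j$ is a
positive integer.
\item Eleven of the shapes give only $O(x/\sqrt{\log x})$ values of $N\le x$. For the
other two, $N_0=|k^2-m^2|$, where the fraction $m/k$ determines the tile.
\item Every odd number greater than $1$ is such an $N_0$, with $m/k$ close to $1$ if the
number is large. So these formulas alone leave a set of positive density. But geometry
forces $j\to\infty$ as $m/k\to1$. Hence, for fixed $j$, the number $N_0$ is a product of
two factors of comparable size.
\item Conversely, for one of the two shapes there is a tiling whenever $j$ exceeds a
continuous function of $m/k$, however large $m$ and $k$ are. Products of two comparable
factors have been counted by Ford \cite{ford}.
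\end{itemize}
The construction in the last step is the principal new ingredient. It also determines
exactly which $j$ are possible for the triquadratic shape $(2\alpha,\beta,\alpha+\beta)$
when $2a\le c$. That is one of the two shapes for which \cite{BR} proves $j\ne1$.

\section{Prior results}

Call $N$ {\em classical} if it is a sum of two squares (one of which may be zero), three
times a square, or six times a square. Every classical number occurs; see
\cite[Section~1]{Biso}. In particular, lines parallel to the sides cut any triangle into
$n^2$ congruent triangles. This is the {\em quadratic tiling}.

\begin{table}[ht]
\caption{The thirteen shapes}
\label{table:shapes}
\setlength{\extrarowheight}{.2em}
\begin{tabular}{rlll}
Line & the tile & angles of $T$ & $N_0$\\
\hline
1 & $3\alpha+2\beta=\pi$ & $(\alpha+\beta,\alpha+\beta,\alpha)$ & $b=k^2-m^2$\\
2 & $\gamma=2\alpha$ & $(\alpha,\alpha,\alpha+\beta)$ & $b=m^2-k^2$\\
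\hline
3 & $3\alpha+2\beta=\pi$ & $(2\alpha,\beta,\alpha+\beta)$ & $2k^2-m^2$\\
4 & $3\alpha+2\beta=\pi$ & $(\beta,\beta,3\alpha)$ & $3k^2-m^2$\\
\hline
5 & $3\alpha+2\beta=\pi$ & $(\alpha,\alpha,\alpha+2\beta)$ & $b(b+c)$\\
6 & $3\alpha+2\beta=\pi$ & $(\alpha,2\alpha,2\beta)$ & $(b+c)(b+2c)$\\
7 & $\gamma=\pi/3$ & equilateral & $ab$\\
8 & $\gamma=2\pi/3$ & equilateral & $ab$\\
9 & $\gamma=2\pi/3$ & $(\alpha,\alpha+\beta,\alpha+2\beta)$ & $b(a+b)$\\
10 & $\gamma=2\pi/3$ & $(\alpha,\alpha,\alpha+3\beta)$ & $b(a+2b)$\\
11 & $\gamma=2\pi/3$ & $(\alpha,2\alpha,3\beta)$ & $3(a+b)(a+2b)$\\
12 & $\gamma=2\pi/3$ & $(\alpha,2\beta,2\alpha+\beta)$ & $(a+b)(2a+b)$\\
13 & $\gamma=2\pi/3$ & $(2\alpha,2\beta,\alpha+\beta)$ & $(a+2b)(2a+b)$
\end{tabular}
\end{table}

\begin{theorem}\label{theorem:classification}
Let $T$ be $N$-tiled, where $N$ is not classical. Then, with a suitable naming of the
angles, $T$ and the tile are as in one of the lines of Table~\ref{table:shapes},
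$\alpha/\pi$ is irrational, and the ratios of $a,b,c$ are rational.
\end{theorem}

\begin{proof}
If the tile is similar to $T$, then $N$ is classical by \cite{snover}. If $T$ is isosceles
but not equilateral and the tile has a right angle, then $N$ is a square, a sum of two
squares, or six times a square; see \cite{Biso} or \cite[Theorem~4]{Bseven}. By
Laczkovich's classification \cite{L95} (see \cite[Theorems~4 and~7]{BR}), in any other
tiling in which the angles of the tile are rational multiples of $\pi$, the triangle $T$
is equilateral. Then $N$ is $1$, $2$, $3$ or $6$ times a square
\cite[proof of Theorem~3]{BR}. The remaining cases are those of
\cite[Theorem~4.1]{L95}, tabulated in \cite[Table~1]{BZ}, and they are our thirteen lines.
In these cases the ratios of the sides are rational by \cite[Theorem~1.2]{BZ}.
\end{proof}

A {\em tiling of line $i$} will mean a tiling as in the conclusion of the theorem, scaled
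so that $a,b,c$ are integers with no common factor. If $3\alpha+2\beta=\pi$, then
$\gamma=2\alpha+\beta$, and by \cite[Lemmas~25 and~26]{BR} there are coprime integers
$0<m<k$ with
\begin{equation}\label{eq:group1}
(a,b,c)=(mk,\ k^2-m^2,\ k^2),\qquad 2\cos(\alpha+\beta)=\frac mk,\qquad
2\cos\alpha=\frac{b+c}{c}.
\end{equation}
Every such pair $(m,k)$ gives a tile of this kind. If $\gamma=2\alpha$, then
$a:b:c=\sin\alpha:\sin3\alpha:\sin2\alpha$, so there are coprime integers $k<m<2k$ with
\begin{equation}\label{eq:double}
(a,b,c)=(k^2,\ m^2-k^2,\ mk),\qquad 2\cos\alpha=\frac mk .
\end{equation}
In line~7 we have $c^2=a^2-ab+b^2$, and in lines 8--13 we have $c^2=a^2+ab+b^2$. Either
equation makes $a,b,c$ pairwise coprime.

\begin{theorem}\label{theorem:known}
{\rm (i)} In a tiling of line $3$, $4$, $11$, $12$ or $13$, we have $N=j^2N_0$ for a
positive integer $j$. In line $3$ the sides opposite $2\alpha$, $\beta$, $\alpha+\beta$
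are $jm(b+c)$, $jkb$, $jkc$.

{\rm (ii)} In a tiling of line $2$, $3$ or $4$, $N$ is not squarefree.
\end{theorem}

\begin{proof}
For (i), see \cite[Theorems~10 and~19]{Bthree} and
\cite[Theorems~19, 20, 22 and Lemma~39]{BR}; the formulas with $\gamma=2\pi/3$ go back to
Zhang \cite{zhang}. For (ii), see \cite[Theorem~11.7]{Biso} and
\cite[Theorems~37 and~41]{BR}.
\end{proof}

\begin{lemma}[Beeson and \Rosu]\label{lemma:run}
In a tiling of line $1$ or $3$, let $\sigma$ be a side of $T$ at each end of which the
angle of $T$ is $\beta$ or $\alpha+\beta$. Then $\sigma$ contains at least $k$ tile edges
of length $c$.
\end{lemma}

\begin{proof}
If a tile has its $\alpha$ angle at an end of $\sigma$, then exactly one other tile meets
that corner. It has its $\beta$ angle there, and so its edges at that corner are $a$ and
$c$. This gives the hypothesis of \cite[Lemma~34]{BR}, whose conclusion is that $\sigma$
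contains $k$ consecutive $c$ edges.
\end{proof}

Finally we need two results from number theory. Put
$L(x)=(\log x)^\delta(\log\log x)^{3/2}$, and let $H(x,y)$ be the number of positive
integers $n\le x$ that have a divisor in $(y,2y]$.

\begin{theorem}[{Ford \cite[Corollary~2]{ford}}]\label{theorem:ford}
There are constants $0<c_1<c_2$ such that
$c_1x/L(y)\le H(x,y)\le c_2x/L(y)$ whenever $3\le y\le\sqrt x$.
\end{theorem}

\begin{theorem}[Landau and Bernays \cite{bernays}]\label{theorem:bernays}
Each of the forms $X^2+Y^2$, $2X^2-Y^2$ and $3X^2-Y^2$ represents $O(x/\sqrt{\log x})$
positive integers up to $x$.
\end{theorem}

\section{The number of tiles}

For seven of the shapes, comparing areas gives a formula for $N$ with a denominator. We
remove the denominators with Laczkovich's signed perimeter (\cite{L12}; see also
\cite[Section~4]{BZ}). This is closely related to the coloring equations of
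\cite{Bthree}. We recall divisibility conditions of the same kind from the work of
Bonfioli \cite{bonfioli} and from unpublished notes of Harries, and we claim no novelty
for this section.

\begin{theorem}\label{theorem:formulas}
In a tiling of any line of Table~\ref{table:shapes}, $N=j^2N_0$ for a positive integer
$j$. In lines $1$ and $2$ the sides of $T$ are $jkb$, $jkb$, $jmb$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem:known}, only lines 1, 2 and 5--10 need attention. The sides of $T$
are integers, so they are $\lambda$ times a triple of integers with no common factor,
where $\lambda$ is a positive integer. The law of sines gives the triple, and dividing the
area of $T$ by that of the tile gives $N$. In line~6 the triple is
$(c^2,c(b+c),b(b+2c))$, the angle between the last two sides is $\alpha$, and
$N=\lambda^2(b+c)(b+2c)$, as required. The results for the other lines are in the second
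and third columns of Table~\ref{table:signed}. It remains to show that $ab\mid\lambda$ in
lines 7 and~8, and that $b\mid\lambda$ in lines 1, 2, 5, 9 and~10.

\begin{table}[ht]
\caption{Signed perimeters. The last three columns are given up to sign.}
\label{table:signed}
\footnotesize
\setlength{\extrarowheight}{.35em}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{llllll}
Line & triple & $N/\lambda^2$ & $\Phi_\eps(\mbox{tile})$ & $\Phi_\eps(T)/\lambda$
 & $M_\eps/\lambda$\\
\hline
1, 2 & $(k,k,m)$ & $1/b$ & $(k+\eps m)(2k-\eps m)$ & $2k-\eps m$ & $(k-\eps m)/b$\\
5 & $(c,c,b+c)$ & $(b+c)/b$ & $(k+\eps m)(2k-\eps m)$ & $4k^2-m^2$ & $(b+c-\eps a)/b$\\
7 & $(1,1,1)$ & $1/(ab)$ & $c-\eps(a+b)$ & $3$ & $(c+\eps(a+b))/(ab)$\\
8 & $(1,1,1)$ & $1/(ab)$ & $c+\eps(a-b)$ & $3$ & $(c-\eps(a-b))/(ab)$\\
9 & $(a,c,a+b)$ & $(a+b)/b$ & $c+\eps(a-b)$ & $2a+b-\eps c$ & $(c-\eps a)/b$\\
10 & $(c,c,a+2b)$ & $(a+2b)/b$ & $c+\eps(a-b)$ & $a+2b-2\eps c$ & $(c-\eps(a+b))/b$
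\end{tabular}
\end{table}

Make one side of $T$ horizontal. Passing from tile to adjacent tile, we see that the
direction of every edge lies in the subgroup $G$ of ${\mathbb R}/2\pi\Z$ generated by
$\alpha,\beta,\pi$. For $\eps=\pm1$ define a homomorphism $\chi:G\to\{\pm1\}$ as follows.
Put $\theta=\alpha+\beta$ in lines 1 and~5, and $\theta=\alpha$ in line~2. Then
$G\cong\Z\times\Z/2$ with generators $\theta$ and $\pi$, and we set $\chi(\theta)=\eps$
and $\chi(\pi)=-1$. In lines 7--10, $G\cong\Z\times\Z/6$ with generators $\alpha$ and
$\pi/3$, and we set $\chi(\alpha)=\eps$ and $\chi(\pi/3)=-1$.

For a triangle traversed counterclockwise, let $\Phi_\eps$ be the sum over its sides of
the length times $\chi$ of the direction. Since $\chi(\pi)=-1$ in every case, segments
inside $T$ cancel, and $\Phi_\eps(T)$ is the sum of $\Phi_\eps$ over the tiles. A triangle
with sides $X,Y,Z$ opposite angles $A,B,C$ has, in either orientation,
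$$\Phi_\eps=\pm\bigl(Z-\chi(B)X-\chi(A)Y\bigr).$$
This gives the fourth and fifth columns of the table. It also shows that the quotient
$M_\eps=\Phi_\eps(T)/\Phi_\eps(\mbox{tile})$ is a sum of $N$ terms $\pm1$. So $M_1$ and
$M_{-1}$ are integers of the same parity. The last column, which is checked by multiplying
it by the fourth, has the form $(U+\eps V)/W$ with $\gcd(U,W)=1$. The average of the two
numbers $\lambda(U\pm V)/W$ is an integer, so $W\mid\lambda$.
\end{proof}

\section{The isosceles shapes of lines 1 and 2}

We show that $j$ is large when $m/k$ is close to $1$. The proof counts links in one of
Laczkovich's graphs \cite{L12}, following the pattern of \cite[Section~3]{BZ}. In
\cite{Biso,Bthree,BZ}, relations between edges serve to prove that the tile is rational.
We use instead the fact that the relation has to fit inside $T$.

In both lines the edges of the tile are $k^2$, $mk$ and $b=|k^2-m^2|$. Call the edges of
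length $k^2$ {\em red}. They are the $c$ edges in line~1 and the $a$ edges in line~2.

\begin{lemma}\label{lemma:relation}
If $hk^2=p\,mk+qb$ with integers $h\ge1$ and $p,q\ge0$, then $h\ge m$.
\end{lemma}

\begin{proof}
Since $\gcd(b,k)=1$, we have $k\mid q$. So $hk=pm+e(k^2-m^2)$ for an integer $e$ with
$e(k-m)\ge0$. Then $k(h-ek)=m(p-em)$, so $h=ek+nm$ and $p=em+nk$ for some integer $n$.
From $h+p=(e+n)(k+m)$ we get $e+n\ge1$. Hence $h=(e+n)m+e(k-m)\ge m$.
\end{proof}

\begin{lemma}[A long segment]\label{lemma:long}
In a tiling of line $1$ or $2$, $T$ contains a segment of length at least $mk^2$.
\end{lemma}

\begin{proof}
Consider a vertex of the tiling other than a corner of $T$. The angles of the tiles that
have a vertex there add up to $\pi$ or $2\pi$, and we call the vertex {\em flat} or
{\em full} accordingly. Suppose that $p$, $q$, $r$ of these angles are $\alpha$, $\beta$,
$\gamma$. In line~1, $\gamma=2\alpha+\beta$ and $\pi=3\alpha+2\beta$. In line~2,
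$\gamma=2\alpha$ and $\pi=3\alpha+\beta$. As $\alpha$ and $\beta$ are linearly independent
over $\Q$, we have $p+2r=3$ at a flat vertex and $p+2r=6$ at a full vertex.

So a flat vertex is either {\em simple}, with $(p,q,r)=(1,1,1)$, or a {\em star}, with
$p=3$ and $r=0$. A full vertex has $p\ge r$ unless it is a {\em center}, with
$(p,q,r)=(0,1,3)$ in line~1 or $(0,2,3)$ in line~2. Each corner of $T$ has one $\alpha$
and no $\gamma$. Let there be $s$ stars and $z$ centers. The tiling has equally many
$\alpha$ and $\gamma$ angles, so $0\ge3+3s-3z$, that is,
\begin{equation}\label{eq:centers}
z>s .
\end{equation}

A {\em start} is a vertex $V$, together with a ray from $V$, such that two tiles with a
vertex at $V$ have edges along the ray, and exactly one of these two edges is red. At a
center the edges ending there are paired along rays, and the number of red ones is odd
($1$ in line~1 and $5$ in line~2). So there is a start at every center.

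Given a start at $V$, follow the consecutive red edges on the red side of the ray as far
as they go, to a point $W$. The open segment $VW$ is in the interior of $T$, so its other
side is also covered by tile edges. Suppose some point $X\ne V$ of $VW$ is an endpoint of
edges on both sides. One side of $VX$ is all red and the other is not. Cancelling red
edges gives an equation as in Lemma~\ref{lemma:relation}, with $|VX|\ge hk^2\ge mk^2$, and
we are done.

Assume, then, that this happens for no start. Then $W$ always lies inside an edge on the
other side, so $W$ is flat. On the red side, one of the two edges along the line at $W$ is
red and the other is not. Call $W$ the {\em head} of the start. The head determines the
line, the red side, and the direction of $V$. If two starts had the same head, the vertex
of the nearer one would be a point $X$ for the farther one. So distinct starts have
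distinct heads.

Let $s'$ be the number of heads that are simple. There are at most $s+s'$ heads, and hence
at most $s+s'$ starts. At a simple head exactly two red edges end, and just one of them
lies along the line, so the other belongs to a start. Hence there are at least $z+s'$
starts. Therefore $z\le s$, contradicting \eqref{eq:centers}.
\end{proof}

\begin{definition}
$\M$ is the set of numbers $j^2uv$, where $j,u,v$ are positive integers and
$u\le v\le 9ju$.
\end{definition}

\begin{theorem}\label{theorem:inM}
In a tiling of line $1$ or $2$, $N\in\M$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem:formulas}, $N=j^2uv$ with $u=|k-m|$ and $v=k+m$. If $2m\le k$,
then $v\le3u$. Otherwise $1/2<m/k<2$, so $m$ and $k$ both exceed $v/3$. The diameter of
$T$ is $jb\max(m,k)$, so Lemma~\ref{lemma:long} gives
$juv=jb\ge k\min(m,k)\ge v^2/9$.
\end{proof}

\section{Some tileable polygons when $3\alpha+2\beta=\pi$}

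In this section and the next two, the tile is given by \eqref{eq:group1}, and
``tileable'' refers to this tile. We put
$$ t=m/k,\qquad u=k-m,\qquad g=\lceil m/u\rceil .$$
Building tilings from trapezoids, and tiling a parallelogram in two different ways, are
devices of Laczkovich, Beeson, Herdt and Zhang; see \cite{L95,Biso,Bthree,zhang}. We
apply them on the scale of the short relation $ka=mc$.

\begin{definition}
$\Delta(n)$ is the triangle with sides $na,nb,nc$. The triangle $I(n)$ has legs $nkb$ and
base $nmb$, so its angles are $(\alpha+\beta,\alpha+\beta,\alpha)$ and its area is that of
$n^2b$ tiles. Equally spaced lines parallel to one leg cut $I(n)$ into $n$ pieces
$Z_0,\ldots,Z_{n-1}$. Here $Z_0=I(1)$, and $Z_h$ is a trapezoid with parallel sides $hkb$
and $(h+1)kb$, whose other sides are $kb$ and $mb$.
\end{definition}

We use oblique coordinates in which the positive axes meet at angle $\beta$, and the unit
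on each axis has length $k$. The triangle $(0,0),(nk,0),(0,nm)$ and the triangle
$(0,0),(nm,0),(0,nk)$ are then both copies of $\Delta(n)$. The vectors $(-k,m)$ and
$(-m,k)$ have length $b$, so the triangle
\begin{equation}\label{eq:I1}
(m^2,0),\quad (k^2,0),\quad (0,mk)
\end{equation}
is a copy of $I(1)$, with apex $(k^2,0)$.

A {\em box} is a product of two intervals. A {\em brick} is a box of size $k\times m$ or
$m\times k$; its diagonal of negative slope cuts it into two tiles. A box of height $mk$
and width $pk+qm$, with integers $p,q\ge0$, is tileable, using $p$ columns of bricks of
the first kind and $q$ columns of the second.

\begin{lemma}\label{lemma:strips}
Let $h\ge0$ be an integer.
\begin{enumerate}[{\rm (A)}]
\item Attach $\Delta(m)$ to the outside of $Z_h$ along the side $mb$, with its $\gamma$
angle at the end that lies on the side $(h+1)kb$. The union is tileable.
\item If $h\ge g$, then $Z_h$ is tileable.
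\item If $h\ge g+1$, the parallelogram with angle $\alpha$ and sides $kb$ and $hkb-mc$ is
tileable.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:I1} we may take the vertices of $Z_h$ to be
$$(m^2,0),\quad(k^2+hb,0),\quad(hb,mk),\quad(0,mk).$$

(A) The attached triangle is $(0,0),(m^2,0),(0,mk)$. The union consists of the box
$[0,hb]\times[0,mk]$ and a copy of $\Delta(k)$. The box has width $(hu)k+(hu)m$.

(B) $Z_h$ consists of a copy of $\Delta(m)$, the box $[m^2,hb]\times[0,mk]$, and a copy of
$\Delta(k)$. The box has width $(hu)k+(hu-m)m$, and $hu\ge m$.

(C) Put $w=hb-mk$. The parallelogram has vertices $(k^2,0)$, $(k^2+w,0)$, $(w,mk)$,
$(0,mk)$. It consists of two copies of $\Delta(k)$ and the box $[k^2,w]\times[0,mk]$. The
box has width $(hu-k)(k+m)$, and $hu\ge m+u=k$.
\end{proof}

\begin{corollary}\label{corollary:teeth}
Divide the base of $I(n)$ into $n$ segments of length $mb$. On each of them attach a copy
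of $\Delta(m)$ outside $I(n)$, these copies being translates of one another. The union is
tileable.
\end{corollary}

\begin{proof}
The $\gamma$ angles of the attached triangles all lie toward the same end of the base. Cut
$I(n)$ into $Z_0,\ldots,Z_{n-1}$ parallel to the leg at that end, and apply
Lemma~\ref{lemma:strips}(A) to each piece.
\end{proof}

\begin{lemma}[Reduction to a corner]\label{lemma:corner}
Let $ACD$ be a copy of $I(n)$ with apex $A$, and suppose $q=\lfloor nt\rfloor$ is at least
$g$. Then there are points $B$ on $CD$ and $Q$ on $AD$ such that $BDQ$ is a copy of $I(q)$
with base $DQ$, and the rest of $ACD$ is tileable.
\end{lemma}

\begin{proof}
Put $y=nm-qk$ and $s=nk-qm$. Then $0\le y<k$, $sk-ym=nb$, and $sm-yk=qb$. We may take
$$C=(ym,0),\qquad A=(sk,0),\qquad D=(-qmk,\,nmk),$$
since then $D=C+nm(-m,k)=A+nk(-k,m)$. The second axis meets $CD$ at $B=(0,yk)$ and $AD$ at
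$Q=(0,sm)$. We have
$$|BQ|=qkb,\qquad |BD|=(nm-y)b=qkb,\qquad |DQ|=(nk-s)b=qmb,$$
so $BDQ$ is as claimed. With $O$ the origin, the rest of $ACD$ is obtained from $OAQ$, a
copy of $\Delta(s)$, by removing $OCB$, a copy of $\Delta(y)$ (or a point, if $y=0$).

Put $\ell=n-q-1$ and $R=[0,mk]\times[0,\ell mk]$. Since $qu\ge m$,
$$ y=(n-q)m-qu\le \ell m .$$
As also $y<k$, the box $R$ contains $OCB$. Since $m+\ell k=nk-qk-u\le s$, the box $R$ is
contained in $OAQ$, and it is a union of $k\times m$ bricks of the quadratic tiling of
$OAQ$. Replace these bricks by $m\times k$ bricks. In the resulting tiling of $OAQ$, the
triangle $OCB$ is a union of tiles, and we remove them.
\end{proof}

\section{The shape $(\alpha+\beta,\alpha+\beta,\alpha)$}

Lemma~\ref{lemma:corner} leaves an untiled triangle whose base is on the boundary. We now
arrange for that base to be in the interior, next to a region from which the triangles of
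Corollary~\ref{corollary:teeth} can be borrowed.

\begin{theorem}\label{theorem:construction}
Let $j$ be a positive integer.
\begin{enumerate}[{\rm (i)}]
\item If $j\ge 4/\bigl(t^2(1-t)\bigr)$, then $I(j)$ is tileable, so $j^2(k^2-m^2)$ occurs.
\item If $I(j)$ is tileable, then $j\ge 1/\bigl(t(1-t)\bigr)$. In particular $j\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $h=g+1$, $n=j-h$ and $q=\lfloor nt\rfloor$. Since $g<m/u+1=1/(1-t)$ and $h\le2g$,
we have $n>2/\bigl(t^2(1-t)\bigr)$. Hence
$$q\ >\ \frac2{t(1-t)}-1\ \ge\ \frac{1+t}{t(1-t)}\ >\ g+\frac gt ,$$
and therefore
\begin{equation}\label{eq:room}
(q-g)m\ge gk .
\end{equation}
In particular $n\ge q>g$.

Let $I(j)$ have apex $E$ and base $CF$. Take $A$ on $CE$ and $D$ on $CF$ so that $ACD$ is
a copy of $I(n)$ with apex $A$. Take $G$ on $DA$ with $|DG|=gkb$, and $K$ on $FE$ with
$GK$ parallel to $AE$. This divides $I(j)$ into three parts; see
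Figure~\ref{figure:assembly}.

\begin{figure}[ht]
\begin{tikzpicture}[x=1cm,y=0.7cm,font=\small]
\fill[gray!15] (6.5,1)--(6.833,1.667)--(3.833,7.667)--(3.5,7)--cycle;
\fill[gray!70] (4.5,1)--(6.5,1)--(6.833,1.667)--cycle;
\draw[thick] (0,0)--(9,0)--(4.5,9)--cycle;
\draw[thick] (7,0)--(3.5,7);
\draw[thick] (6.5,1)--(7.5,3);
\draw (1,0)--(6.833,1.667)--(3.833,7.667);
\draw (4.5,1)--(6.5,1);
\node[below] at (0,0) {$C$};
\node[below] at (1,0) {$B$};
\node[below] at (7,0) {$D$};
\node[below] at (9,0) {$F$};
\node[above] at (4.5,9) {$E$};
\node[left] at (3.5,7) {$A$};
\node[right] at (6.55,0.95) {$G$};
\node[right] at (7.5,3) {$K$};
\node[above left] at (6.15,1.45) {$Q$};
\node at (5.17,4.33) {$P$};
\end{tikzpicture}
\caption{The construction, drawn schematically. The dark region is $I(g)$ together with
the part borrowed from the parallelogram $P$.}
\label{figure:assembly}
\end{figure}

{\em The trapezoid $DFKG$.} It is the union of $Z_g,\ldots,Z_{g+h-1}$, so it is tileable
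by Lemma~\ref{lemma:strips}(B).

{\em The parallelogram $GKEA$.} It has angle $\alpha$ at $G$, and sides $|GA|=(n-g)kb$ and
$|GK|=hkb$. Cut off the parallelogram $P$ that has $GA$ as one side and whose other side
has length $mc$. What remains consists of $n-g$ parallelograms that are tileable by
Lemma~\ref{lemma:strips}(C). Divide $P$ into a grid of parallelograms with sides $b$
parallel to $GA$ and $c$ parallel to $GK$, and cut each into two tiles. Consider a segment
of $GA$ of length $mb$ whose distance from $G$ is a multiple of $b$. It is a side of a
copy of $\Delta(m)$ that has its $\alpha$ angle at the end nearer $G$ and is a union of
tiles of $P$.

{\em The triangle $ACD$.} By Lemma~\ref{lemma:corner}, we can tile all of it except a copy
$BDQ$ of $I(q)$ with base $DQ$ on $DA$. Cut $BDQ$ by lines parallel to $BD$. The pieces
$Z_g,\ldots,Z_{q-1}$ are tileable by Lemma~\ref{lemma:strips}(B). There remains a copy of
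$I(g)$, whose base is the part of $DA$ between the distances $(q-g)mb$ and $qmb$ from $D$.

By \eqref{eq:room} this base lies on $GA$, and its distance from $G$ is a multiple of $b$.
Divide it into $g$ segments of length $mb$, and remove from $P$ the tiles of the $g$
corresponding copies of $\Delta(m)$. The union of $I(g)$ with these triangles is tileable
by Corollary~\ref{corollary:teeth}. This completes a tiling of $I(j)$.

(ii) By Lemma~\ref{lemma:run} applied to the base, $jmb=pa+qb+rc$ with integers $p,q\ge0$
and $r\ge k$. Reducing modulo $k$ shows that $jm-q=ek$ for an integer $e$. Then
$e(k^2-m^2)=pm+rk$, so $p=nk-em$ and $r=ek-nm$ for some integer $n$. Thus $nk\ge em$ and
$(e-1)k\ge nm$. Using the first inequality if $n<e$ and the second if $n\ge e$, we get
$(e-1)k\ge em$, that is, $e\ge1/(1-t)$. Finally $jt\ge e$, because $q\ge0$.
\end{proof}

\begin{corollary}\label{corollary:million}
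If $N\in\M$, then $10^6N$ occurs.
\end{corollary}

\begin{proof}
Write $N=j^2u_1v_1$ with $u_1\le v_1\le9ju_1$. Let $(4v_1-u_1,\,4v_1+u_1)=(dm,dk)$ with
$m$ and $k$ coprime. Then $t\ge3/5$ and $1/(1-t)=(4v_1+u_1)/(2u_1)\le19j$, so
$4/\bigl(t^2(1-t)\bigr)<250j$. Hence $I(250jd)$ is tileable. The number of tiles is
$(250j)^2\cdot16u_1v_1=10^6N$.
\end{proof}

\section{The triquadratic shape $(2\alpha,\beta,\alpha+\beta)$}

This section is not needed for the main result. For the triquadratic shape, Beeson
\cite{Bthree} constructed tilings when $k\mid j$, and Beeson and \Rosu\ excluded $j=1$.

\begin{theorem}\label{theorem:triquadratic}
Let $T$ have angles $(2\alpha,\beta,\alpha+\beta)$ and opposite sides $jm(b+c)$, $jkb$,
$jkc$, where $j$ is a positive integer. If $jm\ge gk$ then $T$ is tileable, and if $T$ is
tileable then $jm\ge k$. In particular, when $2m\le k$, the triangle $T$ is tileable if
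and only if $j\ge k/m$.
\end{theorem}

\begin{proof}
Suppose $jm\ge gk$. The bisector $AD$ of the angle $2\alpha$ cuts $T$ into a copy of
$I(j)$ with apex $A$ and a copy of $\Delta(jk)$ with its $\gamma$ angle at $D$. Tile the
latter quadratically. Lemma~\ref{lemma:corner} tiles the former, except for a copy of
$I(q)$ with base $DQ$ on $AD$. The triangles required by Corollary~\ref{corollary:teeth}
can be borrowed from the quadratic tiling along $DQ$. So $T$ is tileable.

Conversely, if $T$ is tileable, Lemma~\ref{lemma:run} gives $jm(b+c)=pa+qb+rc$ with
$p,q\ge0$ and $r\ge k$. Then $q\equiv jm\pmod k$. If $jm<k$, this forces $q\ge jm$, so
$r\le jm<k$, a contradiction. For the last statement, note that $g=1$ when $2m\le k$.
\end{proof}

For example, the tile $(10,21,25)$ admits exactly the values $j\ge3$. The first of these
gives $N=414$.

\section{The last nine shapes, and squarefree $N$}

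\begin{lemma}\label{lemma:few}
In lines $5$--$13$, only $O(\sqrt y)$ tiles have $N_0\le y$.
\end{lemma}

\begin{proof}
The number of pairs of positive integers $w\le r$ with $wr^3\le y$ is at most
$\sum_{w\le y^{1/4}}(y/w)^{1/3}=O(\sqrt y)$. We assign such a pair to each tile, using
each pair a bounded number of times.

In lines 5 and~6, $N_0\ge bc\ge(k-m)k^3$, and we take $(w,r)=(k-m,k)$. In lines 8--13,
$N_0\ge ab$. The standard parametrization of the primitive solutions of $c^2=a^2+ab+b^2$
gives $\{a,b\}=\{r^2-s^2,\,2rs+s^2\}$ with integers $r>s>0$. So
$ab\ge2r^2s(r-s)\ge wr^3$, where $w=\min(s,r-s)$. In line~7 we may assume $a<b$. Then
$(a,b-a,c)$ is a tile of line~8, with a smaller value of $N_0$.
\end{proof}

\begin{lemma}\label{lemma:primes}
In lines $5$--$13$, if $N_0=dp$ with $p$ prime, then $p\le d^2+2$.
\end{lemma}

\begin{proof}
This is clear for $p\le3$. Table~\ref{table:shapes} writes $N_0$ as $UV$ or $3UV$, where we
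name the factors so that $U\le V$. It suffices to prove $V\le U^2+2$, since a prime $p>3$
divides one of these factors, and $d$ is at least the other.

In lines 6 and 11--13 we have $V\le2U\le U^2+2$. In line~5, $b\ge2k-1\ge3$, so
$b+c\le b+(b+1)^2/4\le b^2$. In lines 8--10, the equation $(2c)^2=(2a+b)^2+3b^2$ gives
$2c\ge2a+b+1$, and hence $3b^2\ge4a+2b+1$. Therefore
$$a+2b\ \le\ \frac{3b^2+6b-1}{4}\ =\ b^2+2-\frac{(b-3)^2}4\ \le\ b^2+2 ,$$
and by symmetry $b+2a\le a^2+2$. That settles those lines. In line~7, with $a<b$, apply
the last inequality to the tile $(a,b-a,c)$.
\end{proof}

\begin{theorem}\label{theorem:squarefree}
{\rm (i)} Let $N=dp$ be squarefree, with $p$ prime and $p>d^2+2$. Then $N$ occurs if and
only if $N$ is a sum of two squares.

{\rm (ii)} Only $O(\sqrt x)$ squarefree $N\le x$ occur without being sums of two squares.
\end{theorem}

\begin{proof}
Sums of two squares occur. Suppose $N$ is squarefree, occurs, and is not a sum of two
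squares. If $N$ is classical, it is $3$ or $6$, and neither has the form in~(i). Otherwise
$N$ comes from a line of Table~\ref{table:shapes}, and $j=1$ in
Theorem~\ref{theorem:formulas}. Line~1 is excluded by
Theorem~\ref{theorem:construction}(ii), and lines 2--4 by Theorem~\ref{theorem:known}(ii).
So $N=N_0$ in one of lines 5--13. Now (i) follows from Lemma~\ref{lemma:primes}, and (ii)
from Lemma~\ref{lemma:few}.
\end{proof}

\begin{remark}
The case $d=1$ of (i) is the characterization of the primes in \cite{BR}. Our proof does
not replace theirs, since it uses their theorems on lines 3 and~4. Some condition on $d$
is needed: $143=11\cdot13$ occurs \cite{BR}.
\end{remark}

\section{The counting version of \Erdos\ problem 634}

\begin{lemma}\label{lemma:countM}
The number of elements of $\M$ up to $x$ is $\asymp x/L(x)$ for large $x$.
\end{lemma}

\begin{proof}
{\em Upper bound.} Let $j^2uv\le x$ with $u\le v\le9ju$, and put $z=x^{1/10}$. Those with
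$j>z$ give at most $\sum_{j>z}x/j^2=O(x/z)$ numbers. If $j\le z$ and $u\le z$, then
$j^2uv\le9z^5=9\sqrt x$. So fix $j\le z$, put $X=x/j^2$, and suppose $u>z$. Since
$u\le\sqrt X$, there is an $i\ge1$ with $y_i<u\le2y_i$, where $y_i=2^{-i}\sqrt X$. Then
$y_i>z/2$, and since $uv\le9ju^2$,
$$uv\ \le\ X_i:=X\min(1,\ 36j\,4^{-i}).$$
We have $y_i^2\le X_i$ and $L(y_i)\asymp L(x)$. By Theorem~\ref{theorem:ford}, the number
of possible products $uv$ for this $i$ is at most $H(X_i,y_i)=O(X_i/L(x))$. Now
$\sum_iX_i=O(x\,j^{-2}\log 2j)$, and the sum of this over $j$ is $O(x)$.

{\em Lower bound.} Put $\eta=c_1/(2c_2)$ and $y=\frac12\sqrt{\eta x}$. By
Theorem~\ref{theorem:ford}, the number of $n\in(\eta x,x]$ with a divisor $u\in(y,2y]$ is
$$H(x,y)-H(\eta x,y)\ \ge\ \frac{c_1x}{2L(y)}\ \ge\ \frac{c_1x}{2L(x)} .$$
For such $n=uv$ we have $v>\eta x/(2y)=2y\ge u$ and $v/u\le x/y^2=4/\eta$. So $J^2n\in\M$,
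where $J$ is the constant $\lceil1/\eta\rceil$. Replacing $x$ by $x/J^2$ finishes the
proof.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $S(x)$ be the number of $N\le x$ such that some triangle can be $N$-tiled. Then, for
large $x$,
$$S(x)\ \asymp\ \frac{x}{(\log x)^{\delta}(\log\log x)^{3/2}},\qquad
  \delta=1-\frac{1+\log\log2}{\log2}.$$
Moreover, all but $O(x/\sqrt{\log x})$ of these $N$ belong to $\M$, and arise only from
tilings of lines $1$ and $2$.
\end{theorem}

\begin{proof}
The lower bound follows from Corollary~\ref{corollary:million} and
Lemma~\ref{lemma:countM}.

For the rest, we use Theorems~\ref{theorem:classification} and~\ref{theorem:formulas}.
Lines 3 and~4 give values of $2X^2-Y^2$ and $3X^2-Y^2$. By Theorem~\ref{theorem:bernays},
these and the classical numbers account for $O(x/\sqrt{\log x})$ values of $N\le x$. By
Lemma~\ref{lemma:few}, lines 5--13 account for
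$\sum_{j\le\sqrt x}O(\sqrt x/j)=O(\sqrt x\log x)$ values. Any other $N$ that occurs arises
only from lines 1 and~2, and belongs to $\M$ by Theorem~\ref{theorem:inM}. Since
$\delta<1/2$, Lemma~\ref{lemma:countM} gives the upper bound.
\end{proof}

\section{Summary}\label{section:summary}

We have found the order of magnitude of the set of $N$ for which some triangle can be
$N$-tiled. The set has density zero. Almost all of its members come from two isosceles
shapes, and have the form $j^2uv$ with $u\le v\le9ju$. Conversely, every number of that
form occurs after multiplication by one fixed square. Among the squarefree numbers up to
$x$, those that occur are the sums of two squares and $O(\sqrt x)$ others.

We have not found an exact description of the set, so problem~634 remains open in its
original form. For line~1, Theorem~\ref{theorem:construction} does not decide the values
of $j$ between $1/(t(1-t))$ and $4/(t^2(1-t))$. For the other lines, apart from the range
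covered by Theorem~\ref{theorem:triquadratic}, we have not determined the possible $j$.
For squarefree $N$, what is left is to decide which tiles of lines 5--13 admit $j=1$.

\section*{Use of AI}
This paper was written by Claude (Anthropic). Its proofs have not been checked by a proof
assistant, and none of its new arguments relies on a computer search.

\end{document}
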